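# The particle–antiparticle boundary for general velocity distributions: speed, critical fluctuations and large deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two species start on opposite half-lines, move at constant velocities, and annihilate in pairs when they meet. Malyshev, Manita and Zamyatin found the asymptotic speed of the boundary for finitely many velocities, independent renewal initial data and generic parameters. We remove these three restrictions and prove a local version of their law. We then prove a functional limit theorem for the fluctuations. The limit is Brownian at non-critical parameters, and is Brownian motion perturbed at its extrema at critical ones. For bounded velocities we also prove a hydrodynamic limit for non-constant densities and, for Poisson data, a sample-path large deviation principle.

## 1. The model and previous results

An A-particle starts at some $y<0$ with velocity $v\in\mathbb R$. A B-particle starts at some $z>0$ with velocity $u\in\mathbb R$. Particles of one species do not interact. When an A and a B meet, both die. If more than two particles meet, as many A–B pairs as possible die, chosen by any rule.

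The *line* of a particle is its free trajectory, continued after its death. For a set $E$ of velocities, put
$$F_A^E(t,x)=\#\{\text{A's}: v\in E,\ y+vt\ge x\},\qquad F_B^E(t,x)=\#\{\text{B's}: u\in E,\ z+ut\le x\}.$$
We omit $E$ when $E=\mathbb R$. We always assume that these numbers are finite for $t\ge0$, and that for some $c$ there are infinitely many A's with $v>c$ and infinitely many B's with $u<c$.

By the first assumption, only finitely many lines meet a line of the other species in bounded time. The dynamics is therefore defined one collision at a time. By the second, collisions never stop. Living A's stay to the left of living B's, so simultaneous collisions occur at a single point.

Let $(t_k,x_k)$, $k\ge1$, be the successive collision points, and let $(t_0,x_0)=(0,0)$. We write:

- $\beta(t)=x_k$ for $t_k\le t<t_{k+1}$, the *boundary*;
- $\gamma(t)$ for the linear interpolation of the points $(t_k,x_k)$;
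- $N(t)$ for the number of pairs annihilated in $[0,t]$.

**Previous results.** Malyshev, Manita and Zamyatin [1] proved that $\beta(t)/t$ converges almost surely to an explicit constant under the following assumptions.

1. There are finitely many velocities, positive for A and negative for B.
2. The particles of different velocities form independent renewal processes with absolutely continuous gaps of finite mean.
3. The parameters avoid certain hypersurfaces, which include the phase transition points.

Their proof uses random walks in an orthant. They also give the balance equation (1) below as a heuristic. To my knowledge, theirs is the best result for several velocities.

With one reacting velocity per species, the $k$-th A meets the $k$-th B. This case was solved for Poisson data by Piasecki, Rey and Droz [2]. Malyshev and Manita [3] obtained the macroscopic boundary for non-constant densities of random walkers with one drift per species. Malyshev and Zamyatin [4] wrote down the flux balance for a continuum of velocities in a fluid model, without deriving it from particles or proving well-posedness. A law of large numbers and Gaussian fluctuations for a different auction model, with sellers only, appear in [5].

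## 2. Results

Let $\mu_A,\mu_B$ be nonzero finite measures on $\mathbb R$ with finite first moments, such that
$$u_*:=\inf\operatorname{supp}\mu_B<v^*:=\sup\operatorname{supp}\mu_A .$$
Put
$$a(w)=\int(v-w)^+\mu_A(dv),\qquad b(w)=\int(w-u)^+\mu_B(du).$$
The function $a-b$ decreases continuously and strictly from $+\infty$ to $-\infty$, and $a$ and $b$ have no common zero. So there is a unique $W$ with
$$a(W)=b(W)=:J,\tag{1}$$
and $J>0$. Set
$$\rho_A=\mu_A((W,\infty)),\quad \rho_B=\mu_B((-\infty,W)),\quad \rho=\rho_A+\rho_B,$$
$$\alpha_A=\mu_A(\{W\}),\qquad \alpha_B=\mu_B(\{W\}).$$
Both $\rho_A$ and $\rho_B$ are positive. We call the parameters *critical* if $\alpha_A+\alpha_B>0$.

We consider three classes of random initial data.

- **(R)** There are finitely many independent renewal streams on each half-line. Stream $k$ has velocity $c_k$ and positive i.i.d. gaps of mean $1/\lambda_k$. It contributes an atom of mass $\lambda_k$ at $c_k$ to $\mu_A$ or $\mu_B$. This class contains the model of [1].
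- **(P)** The A's and B's are independent Poisson processes on their half-lines, with intensities $dy\,\mu_A(dv)$ and $dz\,\mu_B(du)$.
- **(E)** The A's and B's are the restrictions to their half-lines of stationary ergodic marked point processes with these intensities. The two processes may be dependent. The measures $\mu_A,\mu_B$ have a finite moment of order $1+\kappa$ for some $\kappa>0$.

Our first two theorems rest on a deterministic condition. Define
$$D_A^E(t,x)=F_A^E(t,x)-\int_E(vt-x)^+d\mu_A,\qquad D_B^E(t,x)=F_B^E(t,x)-\int_E(x-ut)^+d\mu_B .$$
Let $\mathcal E$ be the countable family of intervals, including single points, with endpoints in $(W+\mathbb Q)\cup\{\pm\infty\}$. Let $\delta=\delta(n)\to\infty$ with $\delta\le n$.

**Definition.** A configuration is *regular at scale $\delta$* if, for every $E\in\mathcal E$, every $C>0$ and $D\in\{D_A^E,D_B^E\}$,
$$|D(p)-D(q)|=o(\delta+|p-q|)\quad\text{as }n\to\infty,\tag{2}$$
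uniformly in $p,q\in[0,Cn]\times[-Cn,Cn]$.

This condition involves only the free lines. By subdividing segments, it is enough to check it for $|p-q|\le\delta$.

**Theorem 1 (speed).**

(a) Every configuration that is regular at scale $\delta$ satisfies
$$\sup_{0\le s\le t\le n}\frac{|\beta(t)-\beta(s)-W(t-s)|}{\delta+t-s}\longrightarrow0.\tag{3}$$

(b) In each of (R), (P) and (E), almost surely $\beta(t)/t\to W$ and $N(t)/t\to J$. In (P), (3) holds almost surely whenever $\delta/\log n\to\infty$.

Equation (1) says that $W$ is the density-weighted mean of the A-velocities above $W$ and the B-velocities below $W$. In [1], the inequality that selects an A-velocity $v$ for this mean rearranges to $a(v)<b(v)$, that is, to $v>W$. The B-velocities are selected symmetrically. So Theorem 1 contains the main theorem of [1], and shows that its formula holds for all parameters.

For the fluctuations, let $\Psi(Z)$ denote the solution $X$ of
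$$\rho X(t)+\alpha_B\sup_{s\le t}X(s)+\alpha_A\inf_{s\le t}X(s)=Z(t).\tag{4}$$
It exists and is unique by Lemma 4. At non-critical parameters, $\Psi(Z)=Z/\rho$. Let
$$S(t)=F_A(t,Wt)-F_B(t,Wt).$$

**Theorem 2 (fluctuations).**

(a) Every configuration that is regular at scale $\delta$ satisfies
$$\sup_{t\le n}|\beta(t)-Wt-\Psi(S)(t)|=o\Big(\delta+\sup_{t\le n}|S(t)|\Big).$$

(b) Assume (P), or assume (R) with finite gap variances $\sigma_k^2$. Then, in $D[0,1]$,
$$\frac{\beta(nt)-Wnt}{\sqrt n}\ \Longrightarrow\ X(t),\qquad X=\Psi(\sigma\xi),$$
where $\xi$ is a standard Brownian motion. In (P), $\sigma^2=2J$. In (R),
$$\sigma^2=\sum_{\text{A-streams}}\lambda_k^3\sigma_k^2(c_k-W)^++\sum_{\text{B-streams}}\lambda_k^3\sigma_k^2(W-c_k)^+ .$$

(c) Suppose $\sigma>0$ and $\alpha_A\alpha_B=0$. (The second condition always holds in the model of [1].) Put $\sigma_+=\sigma/(\rho+\alpha_B)$ and $\sigma_-=\sigma/(\rho+\alpha_A)$. Then $X(1)$ has density
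$$\frac{\sqrt{2/\pi}}{\sigma_++\sigma_-}\exp\Big(-\frac{x^2}{2\sigma_\pm^2}\Big)\qquad\text{for }\pm x>0 .$$

At the phase transition of [1] the limit is therefore non-Gaussian, with nonzero mean $\sqrt{2/\pi}\,(\sigma_+-\sigma_-)$.

For the last two theorems, assume that $\mu_A$ and $\mu_B$ have **compact support**. Let $\mathcal K$ be the set of Lipschitz functions $g$ on $[0,1]$ with $g(0)=0$ and $u_*\le\dot g\le v^*$. It is compact in the uniform norm. Put $\gamma_n(t)=\gamma(nt)/n$ and
$$\phi_g(t,v)=\max_{s\le t}(vs-g(s)),\qquad \psi_g(t,u)=\max_{s\le t}(g(s)-us).$$
Let $m_A=\pi_A(y,v)\,dy\,\mu_A(dv)$ on $\{y<0\}$ and $m_B=\pi_B(z,u)\,dz\,\mu_B(du)$ on $\{z>0\}$. The densities $\pi_A,\pi_B$ are positive and integrable on bounded sets. Define
$$A_g(t)=m_A\{-y\le\phi_g(t,v)\},\qquad B_g(t)=m_B\{z\le\psi_g(t,u)\}.$$

**Theorem 3 (non-constant densities).** Consider a sequence of configurations whose A- and B-velocities lie in the supports of $\mu_A$ and $\mu_B$ respectively. In the $n$-th configuration, divide positions by $n$ and give each particle mass $1/n$. Suppose the resulting measures converge vaguely on $\mathbb R^2$ to $m_A$ and $m_B$.

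Then the equation $A_g=B_g$ has exactly one solution $g\in\mathcal K$. Both $\gamma_n$ and $\beta(n\,\cdot)/n$ converge to $g$ uniformly.

**Theorem 4 (large deviations).** Assume (P), and define $A_g,B_g$ with $\pi_A=\pi_B=1$.

(a) The paths $\gamma_n$ satisfy a large deviation principle in $\mathcal K$ with speed $n$ and good rate function
$$I(g)=\int_0^1\Big(\sqrt{\dot A_g(t)}-\sqrt{\dot B_g(t)}\Big)^2dt .$$

(b) Suppose $\mu_B((W,\infty))=0$. Let $\widehat\Lambda$ be the greatest convex minorant on $[W,v^*]$ of $\Lambda=(\sqrt a-\sqrt b)^2$. Then
$$\lim_{n\to\infty}\frac1n\log\mathbb P(\gamma(n)\ge wn)=-\widehat\Lambda(w),\qquad W\le w<v^* .$$
Moreover, $\widehat\Lambda<\Lambda$ near every atom of $\mu_A$ in $(W,v^*)$. The mirror statement holds for the lower tail if $\mu_A((-\infty,W))=0$.

With the velocity signs of [1], part (b) always covers at least one tail. It covers both when $W$ separates the A-velocities from the B-velocities. Theorem 4 concerns $\gamma$ rather than $\beta$, because on exponentially rare events a long pause between collisions can separate the two.

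## 3. Preliminaries

**Lemma 1 (separation).** Up to and including its death time, each A is weakly left of $\gamma$ and each B is weakly right of $\gamma$. Particles die on $\gamma$. If a pair with velocities $v,u$ dies at time $t$, then
$$u(t-s)\le\gamma(t)-\gamma(s)\le v(t-s)\qquad(0\le s\le t).\tag{5}$$

*Proof.* At a collision time $t_k$ there is both an A and a B at $x_k$. So every particle alive just before $t_k$ is weakly on its own side of $x_k$. Every particle is also on its own side at time $0$. Between these times both $\gamma$ and the trajectories are affine, which proves the first claim. Applying it to the two particles of the pair gives (5). ∎

Thus a particle is alive as long as its line has not touched $\gamma$, and is dead once its line has been strictly on the wrong side of $\gamma$.

**Lemma 2 (regularity).** The configuration is regular:

1. almost surely at scale $n$, in (R) and (E);
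2. almost surely at any given scale with $\delta/\log n\to\infty$, in (P);
3. in probability at scale $\sqrt n$, in (R) with finite variances.

*Proof.* We treat the A's. The B's are symmetric.

(1) By the ergodic theorem or the strong law, almost surely
$$r^{-1}\#\{y\ge-r,\ v\in E\}\to\mu_A(E)\quad\text{for all }E\in\mathcal E,\qquad \sum_{y\ge-r}|v|^{1+\kappa}\le Kr\quad(r\ge1),$$
with a finite random $K$. For bounded $E$, the rescaled empirical measure of the particles with $v\in E$ therefore converges vaguely to $dy\,\mu_A|_E$. Each set $\{y+vt=x\}$ is null for this limit. Hence $D_A^E=o(n)$ uniformly for $t,|x|\le Cn$.

For $k\ge0$, a particle with $2^k<|v|\le2^{k+1}$ counted at such a point $(t,x)$ has $|y|\le Cn2^{k+2}$. There are at most $4KCn2^{-k\kappa}$ such particles. This bound is summable in $k$, so the conclusion extends to unbounded $E$. The bound also shows that $F_A$ is finite.

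(2) Let $p,q$ be integer points with $|p-q|\le\delta+3$. Since $\mu_A$ has a first moment, $F_A^E(p)-F_A^E(q)$ is a difference of two Poisson variables with means $O(\delta)$. Chernoff's bound gives, for large $n$,
$$\mathbb P\big(|D_A^E(p)-D_A^E(q)|>\eta\delta\big)\le e^{-c(\eta)\delta}.$$
The number of lines meeting a unit square is Poisson with uniformly bounded mean, so it also exceeds $\eta\delta$ with probability at most $e^{-c(\eta)\delta}$. This number bounds the oscillation of $F_A^E$ on the square, and the mean of $F_A^E$ is Lipschitz. There are $O(n^4)$ pairs and squares, so Borel–Cantelli applies.

(3) If $R_k$ is the counting function of stream $k$, then $F_A^E(t,x)=\sum_{c_k\in E}R_k((c_kt-x)^+)$. The functional central limit theorem for renewal processes [6, §14] states that
$$n^{-1/2}\big(R_k(nr)-\lambda_knr\big)\Longrightarrow\lambda_k^{3/2}\sigma_k\,\xi_k(r),\tag{6}$$
where $\xi_k$ is a standard Brownian motion. The limit is continuous. Hence the largest increment of $R_k(r)-\lambda_kr$ over distances $O(\sqrt n)$, within $r=O(n)$, is $o(\sqrt n)$ in probability. ∎

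All deterministic arguments below remain valid along subsequences of $n$. Since $\mathcal E$ is countable, passing to almost surely convergent subsequences turns regularity in probability into conclusions in probability.

**Counting lines.** Regularity has two consequences that we use repeatedly. First, moving $x$ by $o(\delta)$ changes $F^E(t,x)$ by $o(\delta)$. In particular, strict and weak inequalities give the same counts up to $o(\delta)$.

Second, let $p=(s,x)$ and $q=(t,x')$ with $s<t$, and suppose $x'-x\le v(t-s)$ for all $v\in E$. Up to ties, the number of A-lines with $v\in E$ passing left of $p$ and right of $q$ is $F_A^E(q)-F_A^E(p)$. By (2), this number is at most
$$\int_E\big[v(t-s)-(x'-x)\big]\,d\mu_A+o(\delta+|p-q|),\tag{7}$$
with equality if $x\le vs$ for all $v\in E$. The mirror formula holds for B-lines, with equality if $x\ge us$ for all $u\in E$.

## 4. The speed

In this section and the next we subtract $Wt$ from all trajectories and from $\gamma$. This preserves the dynamics and regularity, and reduces us to $W=0$.

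Fix a rational $\varepsilon>0$ so small that $\mu_A((0,\varepsilon])\le\rho_A/2$ and $\mu_B([-\varepsilon,0))\le\rho_B/2$. Then
$$0<a(\varepsilon)<J,\qquad \int_{u<-\varepsilon}(\varepsilon-u)\,d\mu_B\ \ge\ J-\frac{\varepsilon\rho_B}2+\frac{\varepsilon\rho_B}2=J,\tag{8}$$
and the mirror inequalities hold too.

The main estimate is the following lemma. We maximize over pairs of times, as in the doubling-of-variables method for Lipschitz estimates in PDE, and count the deaths between the two maximizing times.

**Lemma 3.** For a configuration that is regular at scale $\delta$,
$$h:=\max_{0\le s\le t\le n}\big(|\gamma(t)-\gamma(s)|-\varepsilon(t-s)\big)=o(\delta).$$

*Proof.* **Step 0: a rough bound.** Each annihilation involves an A that has reached $[0,\infty)$ or a B that has reached $(-\infty,0]$. Therefore
$$N(t)\le F_A(t,0)+F_B(t,0)=2Jt+o(\delta+t).$$
Let $C_0=3J/\min(\rho_A,\rho_B)$, fix $\eta>0$, and put $x=C_0t+\eta\delta$. If $\gamma(t)>x$, every B with $u<0$ and $z\le x$ is dead by time $t$. Then $N(t)\ge\rho_Bx+o(\delta+x)$, which is impossible for large $n$. By symmetry,
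$$|\gamma(t)|\le C_0t+o(\delta)\quad\text{uniformly in }t\le n.\tag{9}$$
In particular, all points used below lie in a region where (2) applies.

Now suppose that $h\ge\eta\delta$ along a subsequence, for some $\eta>0$. Let $s<t$ attain the maximum, and put $\Delta=t-s$. By symmetry we may assume $\gamma(t)-\gamma(s)=h+\varepsilon\Delta$. Define
$$\ell(r)=\gamma(s)+\varepsilon(r-s),\qquad \tilde\ell(r)=\gamma(t)+\varepsilon(t-r),$$
so that $\gamma(t)=\ell(t)+h$. Applying the definition of $h$ to the pairs $\{r,t\}$ and $\{r,s\}$ gives
$$\ell(r)\le\gamma(r)\le\gamma(s)+h+\varepsilon|r-s|\le\tilde\ell(r)\qquad(0\le r\le t).\tag{10}$$
At $r=0$ this gives $\ell(0)\le0$, $\gamma(s)+h\ge-\varepsilon s$ and $\tilde\ell(0)\ge0$. These three inequalities justify each use of the equality case of (7) below.

**Step 1: few A's survive near the boundary.** Let $Y$ be the number of A's that survive time $t$ and are then weakly right of $\ell(t)$.

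Consider an A that either is counted by $Y$ or dies in $(s,t]$. It is weakly left of $\ell(s)=\gamma(s)$ at time $s$, and weakly right of $\ell$ at some time in $(s,t]$. So $v\ge\varepsilon$, and its line is weakly right of $\ell$ at time $t$. By (7),
$$N(t)-N(s)+Y\le a(\varepsilon)\Delta+o(\delta+\Delta).$$

Next consider a B with $u<-\varepsilon$ whose line is strictly right of $\gamma(s)+h$ at time $s$ and strictly left of $\gamma(t)$ at time $t$. By (10), it is strictly right of $\gamma$ throughout $[0,s]$. So it dies in $(s,t]$. By (7) and (8),
$$N(t)-N(s)\ge J\Delta+o(\delta+\Delta).$$
Hence $(J-a(\varepsilon))\Delta+Y\le o(\delta+\Delta)$. Since $a(\varepsilon)<J$, we get
$$\Delta=o(\delta),\qquad Y=o(\delta).$$
For bounded velocities, (5) now gives $h=o(\delta)$. The next step covers the general case.

**Step 2: the boundary cannot jump.** Since first moments are finite, we can choose a rational $V>\varepsilon$, independent of $n$, with
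$$3\int_{v>V}v\,d\mu_A<\int_{[-V,-\varepsilon)}(-\varepsilon-u)\,d\mu_B,\qquad 3\int_{u<-V}|u|\,d\mu_B<\int_{(\varepsilon,V]}(v-\varepsilon)\,d\mu_A.\tag{11}$$
Call an A *fast* if $v>V$, and a B *fast* if $u<-V$. Put $\tau=\eta\delta/(4\max(C_0,V))$. Then $3V\tau<h$. Also $\tau\le t$ for large $n$, because (9) gives $h\le2C_0t+o(\delta)$.

Consider the boxes
$$R(x)=[t-\tau,t]\times[x-V\tau,x+V\tau],\qquad x\in\{\ell(t),\gamma(t)\}.$$
A fast A-line meeting $R(x)$ passes left of $(t-\tau,x+V\tau)$ and right of $(t,x-V\tau)$. By (7), there are at most $3\tau\int_{v>V}v\,d\mu_A+o(\delta)$ such lines. The mirror bound holds for fast B-lines.

Take the A's with $\varepsilon<v\le V$ whose lines are strictly left of $\ell$ at time $t-\tau$ and weakly right of it at time $t$. They number
$$\tau\int_{(\varepsilon,V]}(v-\varepsilon)\,d\mu_A+o(\delta).$$
By (10) they survive time $t-\tau$. All but at most $Y=o(\delta)$ of them die by time $t$, necessarily in $R(\ell(t))$. By (11), one of them is killed by a B that is not fast.

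Similarly, take the B's with $-V\le u<-\varepsilon$ whose lines are strictly right of $\tilde\ell$ at time $t-\tau$ and strictly left of $\tilde\ell(t)=\gamma(t)$ at time $t$. They number
$$\tau\int_{[-V,-\varepsilon)}(-\varepsilon-u)\,d\mu_B+o(\delta).$$
By (10) they all die in $R(\gamma(t))$. By (11), one of them is killed by an A that is not fast.

Each box thus contains a collision in which neither particle is fast. By (5), applied to the later of these two collisions, their positions differ by at most $V\tau$. It follows that $h=\gamma(t)-\ell(t)\le3V\tau$, a contradiction. ∎

**Proof of Theorem 1.** We first bound the pauses between collisions. Fix $\eta>0$, put $\tau=\eta\delta$, and let $0\le s\le n-\tau$. Consider a B with $u<-\varepsilon$ whose line passes strictly right of $(s,\gamma(s)+h)$ and strictly left of $(s+\tau,\gamma(s)-h-\varepsilon\tau)$. By the definition of $h$, it dies in $(s,s+\tau]$.

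Moving the second point by $2h=o(\delta)$ and using (7), we find $b(-\varepsilon)\tau+o(\delta)$ such particles. This is positive for large $n$. So the time elapsed since the last collision is $o(\delta)$, uniformly on $[0,n]$. Together with Lemma 3 this gives, in the original frame,
$$\sup_{t\le n}|\beta(t)-\gamma(t)|=o(\delta).\tag{12}$$
Therefore $|\beta(t)-\beta(s)-W(t-s)|\le\varepsilon(t-s)+o(\delta)$ for every small rational $\varepsilon>0$. This proves (a).

Part (b) follows from Lemma 2, except for the limit of $N(t)/t$. That limit follows from (13) below with $\delta=n$. ∎

## 5. Fluctuations

Write $\overline f(t)=\sup_{s\le t}f(s)$. With Brownian input, (4) defines doubly perturbed Brownian motion. The contraction argument in the next lemma is known from that theory [7, 8]; see also [9].

**Lemma 4.** For every bounded $Z$ on $[0,T]$, equation (4) has a unique bounded solution. The map $\Psi$ is Lipschitz in the uniform norm, with a constant independent of $T$. It satisfies $\Psi(0)=0$, preserves continuity, and commutes with positive rescalings of time and space.

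*Proof.* For any bounded $f$ and any $c>-1$, we have $\overline{f+c\overline f}=(1+c)\overline f$. To see this for $c\ge0$, use $f\le\overline f$. For $c<0$, use the bounds $f(s)+c\overline f(t)\le f(s)+c\overline f(s)\le(1+c)\overline f(s)$ for $s\le t$.

If $X$ solves (4), this identity shows that $U=\overline X$ and $U'=\overline{-X}$ satisfy
$$U=\frac{\overline{Z+\alpha_AU'}}{\rho+\alpha_B},\qquad U'=\frac{\overline{-Z+\alpha_BU}}{\rho+\alpha_A}.$$
Conversely, given a solution of this system, put $X=(Z+\alpha_AU'-\alpha_BU)/\rho$. The same identity gives $\overline X=U$ and $\overline{-X}=U'$, so $X$ solves (4).

Substituting one equation of the system into the other gives a contraction with constant
$$\frac{\alpha_A\alpha_B}{(\rho+\alpha_A)(\rho+\alpha_B)}<1.$$
It depends on $Z$ in a Lipschitz way, and preserves continuity when $Z$ is continuous. The claims follow from the contraction principle and uniqueness. ∎

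**Proof of Theorem 2(a).** Work in the frame $W=0$, with $\varepsilon$ and $h$ as in Section 4. Put
$$M=\max_{t\le n}|\gamma(t)|,\qquad \omega(\varepsilon)=\mu_A\{0<|v|\le\varepsilon\}.$$
We count the A's dead by time $t\le n$ in five velocity classes $E$. All errors are uniform in $t$.

- $E=(\varepsilon,\infty)$. The particle is dead if its line is strictly right of $\gamma(t)$ at time $t$. If it died at time $s\le t$, its line at time $t$ is at least $\gamma(s)+\varepsilon(t-s)\ge\gamma(t)-h$. So the count is $F_A^E(t,\gamma(t))+o(\delta)$. Since $vt-\gamma(t)\ge-h$ on $E$, condition (2) turns this into
$$F_A^E(t,0)-\mu_A(E)\gamma(t)+o(\delta+M).$$
- $E=(0,\varepsilon]$. The count lies between $F_A^E(t,M+1)$ and $F_A^E(t,-M)$. So it equals $F_A^E(t,0)+O(\omega(\varepsilon)M)+o(\delta+M)$.
- $E=\{0\}$. Up to ties, the dead particles are those with $y\ge\inf_{s\le t}\gamma(s)$. The count is $-\alpha_A\inf_{s\le t}\gamma(s)+o(\delta+M)$.
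- $E=[-\varepsilon,0)$. A dead particle has $y\ge-M$. The count is $O(\omega(\varepsilon)M)+o(\delta+M)$.
- $E=(-\infty,-\varepsilon)$. A particle dying at time $s$ has $y\ge\gamma(s)+\varepsilon s\ge-h$. The count is $o(\delta)$.

Add the five counts, let $n\to\infty$, and then let $\varepsilon\downarrow0$. Since $\omega(\varepsilon)\to0$,
$$N(t)=F_A(t,0)-\rho_A\gamma(t)-\alpha_A\inf_{s\le t}\gamma(s)+o(\delta+M).\tag{13}$$
Counting dead B's gives, symmetrically,
$$N(t)=F_B(t,0)+\rho_B\gamma(t)+\alpha_B\sup_{s\le t}\gamma(s)+o(\delta+M).$$
Subtracting, we see that $\gamma$ solves (4) with $Z=S+o(\delta+M)$. By Lemma 4,
$$\|\gamma-\Psi(S)\|=o(\delta+M)$$
in the uniform norm on $[0,n]$. Since $\|\Psi(S)\|=O(\|S\|)$, it follows that $M=O(\delta+\|S\|)$. Together with (12), this proves (a). ∎

**Proof of Theorem 2(b).** In (P), $S$ is the difference of two independent Poisson processes of rate $J$. In (R),
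$$S(t)=\sum_{\text{A-streams}}R_k((c_k-W)^+t)-\sum_{\text{B-streams}}R_k((W-c_k)^+t).$$
The linear terms cancel by (1), and (6) applies. In both cases $S(n\,\cdot)/\sqrt n\Rightarrow\sigma\xi$. Now use Lemma 2, part (a) with $\delta=\sqrt n$, and the continuity and scaling of $\Psi$. ∎

**Proof of Theorem 2(c).** By symmetry assume $\alpha_B=0$. Put $m=-\inf_{s\le1}\xi(s)$ and $r=\xi(1)+m$. The system in Lemma 4 gives $X(1)=\sigma_+r-\sigma_-m$.

By the reflection principle, $(r,m)$ has density $\sqrt{2/\pi}\,(r+m)e^{-(r+m)^2/2}$ on the positive quadrant. So $q=r+m$ has density $\sqrt{2/\pi}\,q^2e^{-q^2/2}$. Given $q$, the variable $X(1)$ is uniform on $[-\sigma_-q,\sigma_+q]$. Its density at $x$, for $\pm x>0$, is therefore
$$\frac{\sqrt{2/\pi}}{\sigma_++\sigma_-}\int_{|x|/\sigma_\pm}^\infty qe^{-q^2/2}\,dq,$$
which is the stated formula. ∎

## 6. Non-constant densities: proof of Theorem 3

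From now on, positions and times are divided by $n$. Let $T_g$ be the first time in $[0,1]$ at which a line meets $g$, with $T_g=\infty$ if there is none. Then $A_g(t)=m_A\{T_g\le t\}$ and $B_g(t)=m_B\{T_g\le t\}$.

**Limit points are solutions.** By (5), $\gamma_n\in\mathcal K$. By Lemma 1,
$$-y<\phi_{\gamma_n}(t,v)\ \Longrightarrow\ \text{the A-particle }(y,v)\text{ is dead by time }t\ \Longrightarrow\ -y\le\phi_{\gamma_n}(t,v),\tag{14}$$
and similarly for B's. Also $|\phi_{\gamma_n}-\phi_g|\le\|\gamma_n-g\|$, and the graph $\{-y=\phi_g(t,v)\}$ is $m_A$-null.

So if $\gamma_n\to g$ along a subsequence, then $N(nt)/n$ converges along it both to $A_g(t)$ and to $B_g(t)$. Every limit point is therefore a solution. By compactness, a solution exists.

**For any solution, $A_g$ is strictly increasing.** Let $s<t$, and suppose first that $g(t)-g(s)<v^*(t-s)$. The function $v^*r-g(r)$ is nondecreasing, so $\phi_g(t,v)>\phi_g(s,v)$ for $v=v^*$. By continuity, the same holds for $v$ near $v^*$. Since $\pi_A>0$, we get $A_g(t)>A_g(s)$.

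Otherwise $g(t)-g(s)>u_*(t-s)$. The same argument then gives $B_g(t)>B_g(s)$, and $B_g=A_g$.

**Uniqueness.** We use an $L^1$ comparison, in the spirit of uniqueness proofs for conservation laws. Let $g,k$ be two solutions, and put
$$P(t)=m_A\{T_k\le t<T_g\}+m_B\{T_g\le t<T_k\}.$$
Let $Q(t)$ be the same expression with $g$ and $k$ exchanged. Both functions are right-continuous and of bounded variation, and
$$P-Q=(A_k-A_g)+(B_g-B_k)=0.$$

Let $\nu$ be the image of $m_A|_{\{T_k<T_g\}}$ under $T_k$, plus the image of $m_B|_{\{T_g<T_k\}}$ under $T_g$. Then $dP\le\nu$ as measures on $[0,1]$.

An A-line with $T_k<T_g$ is, at time $T_k$, on $k$ and strictly left of $g$. A B-line with $T_g<T_k$ is, at time $T_g$, on $g$ and strictly right of $k$. So $\nu$ is carried by $\{k<g\}$, and $dP$ is a nonpositive measure on $\{k\ge g\}$. Symmetrically, $dQ$ is nonpositive on $\{k\le g\}$.

Since $P=Q$, the function $P$ is nonincreasing. As $P(0)=0$ and $P\ge0$, we get $P=Q=0$. Hence $T_g=T_k$ for almost every line. Evaluating $g$ and $k$ at these common hitting times shows that $g=k$ almost everywhere for the measure $dA_g$. This measure has full support, so $g=k$.

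**Convergence.** By compactness and uniqueness, $\gamma_n\to g$ and $N(nt)/n\to A_g(t)$. Since $A_g$ is strictly increasing, the longest collision-free subinterval of $[0,n]$ has length $o(n)$. As $\gamma$ is Lipschitz, $\beta(n\,\cdot)/n\to g$ as well. ∎

## 7. Large deviations: proof of Theorem 4

Here $A_g(t)=\int\phi_g(t,v)\,d\mu_A$ and $B_g(t)=\int\psi_g(t,u)\,d\mu_B$. Both are Lipschitz and nondecreasing in $t$, and continuous in $g$.

We need two standard facts about running maxima of Lipschitz functions. First, almost everywhere,
$$(\overline f)'=f'\,\mathbf 1_{\{f=\overline f\}},\qquad\text{so}\qquad 0\le(\overline f)'\le(f')^+.\tag{15}$$
Second,
$$\int_0^1|(\overline f)'-(\overline k)'|\le\int_0^1|f'-k'|.\tag{16}$$
To prove (16), put $d=(\overline f-f)-(\overline k-k)$. Almost everywhere, $(\overline f)'=0$ on $\{d>0\}$, $(\overline k)'=0$ on $\{d<0\}$, and $d'=0$ on $\{d=0\}$. In each case $|d|'+|(\overline f)'-(\overline k)'|\le|f'-k'|$. Integrate, using $d(0)=0$.

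We now apply the usual method of exponential tilting [10]. Fix $g\in\mathcal K$. Let $\widehat A(t)$ and $\widehat B(t)$ count the A-lines and B-lines with $T_g\le t$. They are independent Poisson processes with means $nA_g$ and $nB_g$. For a bounded Borel function $\theta$, put
$$H=\int_0^1\theta\,d(\widehat A-\widehat B),\qquad I_\theta(g)=\int_0^1(1-e^{\theta})\,dA_g+\int_0^1(1-e^{-\theta})\,dB_g .$$
Then $\mathbb E\,e^H=e^{-nI_\theta(g)}$.

For $x,x'\ge0$,
$$\sup_{\theta\in\mathbb R}\big[(1-e^\theta)x+(1-e^{-\theta})x'\big]=(\sqrt x-\sqrt{x'})^2 .$$
Maximize pointwise over $|\theta|\le R$, approximate the maximizer by step functions, and let $R\to\infty$. This shows that $I=\sup_\theta I_\theta$, the supremum being over step functions. For a step function, $I_\theta$ is continuous in $g$. So $I$ is lower semicontinuous on the compact space $\mathcal K$, and hence good.

**Upper bound.** Fix a step function $\theta$. Let $Y$ count the lines for which $|y+\phi_g(t,v)|\le\eta$, or $|z-\psi_g(t,u)|\le\eta$, at some endpoint $t$ of a step. Then $Y$ is Poisson with mean at most $C_\theta\eta n$.

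On the event $\|\gamma_n-g\|<\eta$, (14) gives $|\widehat A(t)-\widehat B(t)|\le Y$ at all these endpoints, so $|H|\le C_\theta Y$. For any $\zeta>0$,
$$\mathbb P(\|\gamma_n-g\|<\eta)\le\mathbb P(H\ge-\zeta n)+\mathbb P(C_\theta Y>\zeta n)\le e^{n(\zeta-I_\theta(g))}+\mathbb P(C_\theta Y>\zeta n).$$
By Chernoff's bound, the exponential decay rate of the last term tends to infinity as $\eta\downarrow0$. Let $\eta\downarrow0$, then $\zeta\downarrow0$, and optimize over $\theta$:
$$\lim_{\eta\downarrow0}\limsup_{n\to\infty}\frac1n\log\mathbb P(\|\gamma_n-g\|<\eta)\le-I(g).$$
Compactness of $\mathcal K$ gives the upper bound for all closed sets.

**Lower bound.** First suppose that $\dot g$ stays in a compact subinterval of $(u_*,v^*)$. Velocities near $v^*$ and $u_*$ then make $\dot A_g$ and $\dot B_g$ bounded away from zero. So $\theta=\frac12\log(\dot B_g/\dot A_g)$ has a bounded Borel version, and $I_\theta(g)=I(g)$.

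Let $d\mathbb Q_n=e^{H+nI(g)}d\mathbb P$. Under $\mathbb Q_n$ the rescaled configuration is Poisson, and its intensities are multiplied by
$$\pi_A=e^{\theta(T_g)},\qquad \pi_B=e^{-\theta(T_g)},\qquad\text{where }\theta(\infty)=0 .$$
Its empirical measures converge in probability to the corresponding $m_A$ and $m_B$. For these densities, $g$ solves the balance equation of Theorem 3, since both sides equal $\int_0^t(\dot A_g\dot B_g)^{1/2}$. By that theorem, $\gamma_n\to g$ in $\mathbb Q_n$-probability.

Under $\mathbb Q_n$, the variable $H$ has mean zero and variance $O(n)$. Therefore, for all $\eta,\zeta>0$,
$$\mathbb P(\|\gamma_n-g\|<\eta)\ge e^{-n(I(g)+\zeta)}\,\mathbb Q_n(\|\gamma_n-g\|<\eta,\ H\le\zeta n)=e^{-n(I(g)+\zeta)}(1-o(1)).$$

For general $g\in\mathcal K$, put $g_\lambda(t)=(1-\lambda)g(t)+\lambda Wt$ with $0<\lambda<1$. Since $u_*<W<v^*$, the previous case applies to $g_\lambda$. By (16) and Fubini's theorem, $\dot A_{g_\lambda}\to\dot A_g$ and $\dot B_{g_\lambda}\to\dot B_g$ in $L^1$ as $\lambda\downarrow0$. Their square roots converge in $L^2$, so $I(g_\lambda)\to I(g)$. This proves (a).

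**Proof of (b).** For $g\in\mathcal K$, put $G(t)=Wt+\max_{s\le t}(g(s)-Ws)$. Then $G\ge g$ and $W\le\dot G\le v^*$.

At almost every time with $\dot G>W$, we have $g=G$ and $\dot g=\dot G$. At such a time, $g(t)-ut$ is at its running maximum for every $u\le W$. Since $\mu_B((W,\infty))=0$, (15) gives
$$\dot B_g=b(\dot G)\ge a(\dot G)\ge\dot A_g .$$
So the integrand of $I(g)$ is at least $\Lambda(\dot G)$. This also holds where $\dot G=W$, because $\Lambda(W)=0$. By Jensen's inequality, $I(g)\ge\widehat\Lambda(G(1))$. The function $\widehat\Lambda$ is continuous and nondecreasing, so $I(g)\ge\widehat\Lambda(w)$ whenever $g(1)\ge w$.

Conversely, let $w<w'<v^*$. There are $W\le w_1\le w_2\le v^*$ and $\lambda\in[0,1]$ with
$$w'=\lambda w_1+(1-\lambda)w_2,\qquad \widehat\Lambda(w')=\lambda\Lambda(w_1)+(1-\lambda)\Lambda(w_2).$$
Let $g$ have slope $w_1$ on $[0,\lambda]$ and slope $w_2$ afterwards. Then $vt-g(t)$ is concave, and $g(t)-ut$ is nondecreasing for $u\le W$. Hence $\dot A_g=a(\dot g)$ and $\dot B_g=b(\dot g)$, so $I(g)=\widehat\Lambda(w')$.

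Apply (a) to the closed set $\{g(1)\ge w\}$ and the open set $\{g(1)>w\}$, and let $w'\downarrow w$. This gives the stated limit.

Finally, at an atom $v\in(W,v^*)$ of $\mu_A$, the derivative of $\Lambda$ jumps by
$$\Big(1-\sqrt{b(v)/a(v)}\Big)\mu_A(\{v\})<0 .$$
So $\widehat\Lambda<\Lambda$ at $v$, and by continuity near $v$. ∎

Near such an atom, the cheapest way to reach an atypical average speed is to move slowly at first, so that A-particles of velocity $v$ still reach the boundary, and to accelerate afterwards.
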